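\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\dd}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Existence and Continuity of $s$-Concave R\'enyi Projections\\
via a Parallelogram Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Han and Wellner on the
R\'enyi projection of a probability measure onto the $s$-concave densities on
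$\R^d$, $-1/(d+1)<s<0$. The projection exists and is unique precisely when the
measure is full-dimensional and has a first moment, and it is continuous with
respect to the Wasserstein distance. We obtain all of the original conclusions:
pointwise convergence, weighted $L_1$ and weighted uniform convergence,
convergence of directional derivatives, and the equivalence between convergence
of the minimal values and of the first moments. The compactness argument of the
original proof is replaced by a parallelogram inequality in $L_2$, and no limit
theory for $s$-concave measures is needed. The same argument gives a Hellinger
bound of order $W_1^{1/4}$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

For $s<0$, a density on $\R^d$ is $s$-concave if it has the form $g^{1/s}$ with
$g:\R^d\to[0,\infty]$ convex. The class contains every log-concave density,
together with densities whose tails decay only polynomially.
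\citet{KM} proposed to estimate such a density by minimizing
\begin{equation}\label{eq:L}
L(g,Q):=\int g\dd Q+\frac1p\int_{\R^d}g(x)^{-p}\dd x,
\qquad p:=-1-1/s,
\end{equation}
over convex $g$, with $Q$ the empirical measure. The dual problem is the
maximization of a R\'enyi entropy.

\citet{HW} studied \eqref{eq:L} for general $Q$. Their main result, Theorems
2.2 and 2.5 of that paper, says that for $-1/(d+1)<s<0$ a minimizer exists
whenever $Q$ is full-dimensional with a finite first moment, and that the
resulting density depends continuously on $Q$ in several strong senses. This is
what makes the estimator consistent even when the model is misspecified. Their
proof, the only one known to us, adapts the treatment of log-concave
projections by \citet{DSS}. A selection theorem for convex functions produces
limits of subsequences. The mode of convergence is then improved by a separate
theory of weakly convergent $s$-concave measures, which extends \citet{CS} and
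\citet{SHD}. In the log-concave case, \citet{BS} later proved a quantitative
continuity theorem. They start from the existence theorem of \citet{DSS} and
use inequalities for isotropic log-concave densities.

Here we argue as for the projection onto a closed convex set in a Hilbert
space. Put $u_g:=p^{-1/2}g^{-p/2}$, so that
\[
L(g,Q)=\int g\dd Q+\norm{u_g}_2^2 .
\]
By the arithmetic--geometric mean inequality, any two near-minimizers $g,h$
have $u_g$ close to $u_h$ in $L_2$. This one fact drives existence, uniqueness
and continuity. A minimizing sequence is Cauchy, and two minimizers coincide.
If $Q_n$ is close to $Q$, then the minimizer for $Q_n$, once its slope has been
truncated, is a near-minimizer for $Q$. Finally, convexity traps each value of
$u_g$ between two local averages, so that $L_2$ convergence can be read off
pointwise, at interior and boundary points alike.

Several ingredients come from earlier work. Parallelogram arguments for
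information projections go back to \citet{Csiszar}; see \citet{KS} for R\'enyi
divergences, and the midpoint proof of uniqueness of the log-concave maximum
likelihood estimator in \citet{CSS}. Lipschitz approximation is used by
\citet{DSS} and \citet{HW}. The idea of bounding its cost uniformly through
level sets, and of applying the bound to both measures, is from \citet{BS},
which is the closest precedent for our continuity argument. The simplex in the
proof of Lemma~\ref{lem:bounds} and the upper average in the proof of
Lemma~\ref{lem:pointwise} are variants of Lemmas 4.1 and 4.2 of \citet{SHD}.
From \citet{HW} we keep two devices: adding a constant to $g$ to see that
$g^{1/s}$ integrates to one, and subtracting a multiple of $\norm{x}$ under a
Skorohod coupling to detect a loss of first moment.

Section~\ref{sec:main} states the theorems, and Section~\ref{sec:lemmas} the
four lemmas on which they rest. Section~\ref{sec:discussion} compares the
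argument with the original one. All proofs are in Section~\ref{sec:proofs}, and
the textbook facts they use are listed in Section~\ref{sec:appendix}.

\subsection{Notation}

Throughout, $-1/(d+1)<s<0$, $r:=-1/s$ and $p=r-1$, so that $p>d$. The Euclidean
norm is $\norm{\cdot}$, Lebesgue measure is $\lambda$, and $\norm{\cdot}_2$ is
the norm of $L_2(\lambda)$. Negative powers of $\infty$ are $0$. The one-sided
derivative in the direction $\xi$ is $\nabla_\xi$.

Let $\cG$ be the set of lower semicontinuous convex $g:\R^d\to[0,\infty]$ such
that the domain $\{g<\infty\}$ has an interior point and $g(x)\to\infty$ as
$\norm{x}\to\infty$. For a probability measure $Q$ put
\[
L(Q):=\inf_{g\in\cG}L(g,Q),\qquad m(Q):=\int\norm{x}\dd Q .
\]
We write $Q\in\cQ_0$ if no hyperplane has $Q$-measure one (equivalently, the
convex support of $Q$ has an interior point), and $Q\in\cQ_1$ if $m(Q)<\infty$.
The Wasserstein distance $W_1(Q,Q')$ is the infimum of $\E\norm{X-X'}$ over all
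couplings of $X\sim Q$ and $X'\sim Q'$. Since $p>d$, the choice
$g(x)=1+\norm{x}$ shows that
\begin{equation}\label{eq:test}
L(Q)\le m(Q)+C_0,\qquad C_0=C_0(d,s)<\infty .
\end{equation}

\section{Theoretical properties of the R\'enyi projection}\label{sec:main}

\subsection{Existence and uniqueness}

The first statement contains Lemma 2.1, Theorem 2.2 and Lemma 2.3 of \citet{HW}.

\begin{theorem}\label{thm:exist}
Let $Q\in\cQ_0$. Then $L(Q)$ is finite exactly when $Q\in\cQ_1$. In that case
$L(\cdot,Q)$ has a unique minimizer $g=g(\cdot|Q)$ in $\cG$. Moreover
$\inf g>0$, and $g^{1/s}$ is a bounded probability density. If $Q\notin\cQ_0$,
then $L(\cdot,Q)$ does not attain a finite minimum.
\end{theorem}

\subsection{Continuity and weighted convergence}

The second statement contains their Theorem 2.5.

\begin{theorem}\label{thm:cont}
Suppose that $Q_n\in\cQ_0$ converge weakly to $Q\in\cQ_0\cap\cQ_1$. Then
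$m(Q)\le\liminf_n m(Q_n)$, and
\begin{equation}\label{eq:equiv}
m(Q_n)\to m(Q)\quad\Longleftrightarrow\quad L(Q_n)\to L(Q).
\end{equation}
Assume that these equivalent conditions hold. Then $f_n:=g(\cdot|Q_n)^{1/s}$ is
defined for all large $n$, and it converges to $f:=g(\cdot|Q)^{1/s}$ in the
following senses.
\begin{enumerate}
\item[(i)] For every $y\in\R^d$, $\limsup_{n\to\infty,\,x\to y}f_n(x)\le f(y)$.
If $f$ is continuous at $y$, in particular if $y\notin\partial\{f>0\}$, then
$\lim_{n\to\infty,\,x\to y}f_n(x)=f(y)$.
\item[(ii)] If $\kappa<r-d$, then
$\int(1+\norm{x})^\kappa\abs{f_n(x)-f(x)}\dd x\to0$.
\item[(iii)] If $\kappa<r$ and $S$ is a closed set of continuity points of $f$,
then
\[
\sup_{x\in S}\,(1+\norm{x})^\kappa\abs{f_n(x)-f(x)}\to0 .
\]
\item[(iv)] If $T\subset\operatorname{int}\{f>0\}$ is compact and $f$ is
differentiable at each point of $T$, then
\[
\sup_{x\in T,\ \norm{\xi}=1}\abs{\nabla_\xi f_n(x)-\nabla_\xi f(x)}\to0 .
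\]
\item[(v)] We have $w_n:=W_1(Q_n,Q)\to0$, and
\[
\abs{L(Q_n)-L(Q)}=O(w_n^{1/2}),\qquad
\norm{f_n^{1/2}-f^{1/2}}_2=O(w_n^{1/4}).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Part (v) is not in \citet{HW}; it falls out of the first step of our proof.
Part (iv) is also slightly more general than the original, which takes $T$
inside the interior of the set of differentiability points.
\end{remark}

\section{Bounds and limit behavior of convex functions}\label{sec:lemmas}

\subsection{Two-sided bounds}

A bound on the criterion controls $g$ from above on a ball and from below
everywhere.

\begin{lemma}\label{lem:bounds}
For every $Q\in\cQ_0$ there is a closed ball $B$, of radius $\rho>0$, with the
following property. If $Q_n\to Q$ weakly, $g_n\in\cG$ and
$\limsup_nL(g_n,Q_n)<\infty$, then there are $K,c\in(0,\infty)$ such that, for
all large $n$, the function $g=g_n$ satisfies
\begin{equation}\label{eq:bounds}
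g\le K\ \text{ on }B,\qquad g(x)\ge c(1+\norm{x})\ \text{ for all }x\in\R^d .
\end{equation}
\end{lemma}

Once $Q$ is given, we place the origin at the center of $B$. This affects none
of our statements. Indeed, a translation preserves $L$ and $W_1$ and changes
$1+\norm{x}$ by a factor bounded away from $0$ and $\infty$. It changes
$m(Q_n)-m(Q)$ by $o(1)$, because $\norm{x-x_0}-\norm{x}$ is bounded and
continuous. We write $\cG(K,c)$ for the set of $g\in\cG$ satisfying
\eqref{eq:bounds}.

\subsection{Two inequalities in \texorpdfstring{$L_2$}{L2}}

The first is the parallelogram inequality.

\begin{lemma}\label{lem:parallel}
If $Q\in\cQ_0$, $g,h\in\cG$, and $L(g,Q)$ and $L(h,Q)$ are finite, then
\[
\norm{u_g-u_h}_2^2\le L(g,Q)+L(h,Q)-2L(Q).
\]
\end{lemma}

The second bounds the cost of truncating the slope.

\begin{lemma}\label{lem:lip}
For $g\in\cG(K,c)$ and $k\ge c$, let
$g^{[k]}(x):=\inf_y\{g(y)+k\norm{x-y}\}$. Then $g^{[k]}$ is a $k$-Lipschitz
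member of $\cG(K,c)$, $g^{[k]}\le g$, and
\[
\norm{u_{g^{[k]}}-u_g}_2^2\le\norm{u_{g^{[k]}}}_2^2-\norm{u_g}_2^2\le C/k,
\]
where $C$ depends only on $d$, $s$ and $c$.
\end{lemma}

\subsection{Modes of convergence}

Within $\cG(K,c)$, convergence in $L_2$ controls the values at every point.

\begin{lemma}\label{lem:pointwise}
Let $g_n,g\in\cG(K,c)$ with $\norm{u_{g_n}-u_g}_2\to0$, and let $x_n\to x$.
Then $\liminf_ng_n(x_n)\ge g(x)$. If $g:\R^d\to[0,\infty]$ is continuous at
$x$, then $g_n(x_n)\to g(x)$.
\end{lemma}

\section{Discussion}\label{sec:discussion}

\subsection{Comparison with the original proof}

To reach pointwise convergence, \citet{HW} import three lemmas from
\citet{DSS}: the selection theorem, a criterion for interior points of the
convex support together with its semicontinuity in $Q$, and monotone Lipschitz
approximation. They add five lemmas on growth and integrability. For parts (iii)
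and (iv) they call on their Theorems 3.7 and 3.8. These rest on three further
lemmas about weakly convergent $s$-concave densities, on three pointwise
inequalities for such densities, and on the uniformity of weak convergence over
convex sets.

The four lemmas of Section~\ref{sec:lemmas}, each proved below from first
principles, take the place of all of this. There are three reasons for the
saving. Completeness of $L_2$ supplies the minimizer, so no selection theorem is
needed. The distance between two projections is estimated directly, so no limit
has to be extracted and then identified. And Lemma~\ref{lem:pointwise} serves
three purposes at once: the lower semicontinuity needed for existence,
uniqueness at every point, and uniform convergence up to the boundary of the
support.

\subsection{Scope}

The condition $p>d$, that is $s>-1/(d+1)$, is used in \eqref{eq:test} and in
Lemmas~\ref{lem:bounds} and~\ref{lem:lip}. We make no claim for smaller $s$. The
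exponent $1/4$ in part (v) is the one that \citet{BS} show to be optimal for
log-concave projections. We do not prove optimality for $s<0$, and our
constants are less explicit than theirs. The other results of \citet{HW}, such
as the limit $s\nearrow0$ and the limit distributions in dimension one, are
separate theorems and are not treated here.

\section{Proofs}\label{sec:proofs}

\subsection{Proofs for Section \ref{sec:main}}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $Q\in\cQ_0$. If $Q\in\cQ_1$, then $L(Q)<\infty$ by \eqref{eq:test}.
Conversely, by Lemma~\ref{lem:bounds} for constant sequences, any $g\in\cG$
with $L(g,Q)<\infty$ lies in some $\cG(K,c)$, and so
$c\,m(Q)\le\int g\dd Q<\infty$.

Now suppose $L(g_n,Q)\to L(Q)<\infty$. By Lemma~\ref{lem:bounds} we may assume
that all $g_n$ lie in one class $\cG(K,c)$. By Lemma~\ref{lem:parallel},
$(u_{g_n})$ is Cauchy in $L_2$. Passing to a subsequence, we may assume that it
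converges both in $L_2$ and almost everywhere. The function $\limsup_ng_n$ is
convex and satisfies \eqref{eq:bounds}. Its lower semicontinuous hull $g$
therefore belongs to $\cG(K,c)$, and agrees with it almost everywhere by (F1)
and (F2). Hence the $L_2$ limit of $u_{g_n}$ is $u_g$.
Lemma~\ref{lem:pointwise} gives $g\le\liminf_ng_n$ at every point, so by
Fatou's lemma
\[
L(g,Q)\le\liminf_n\int g_n\dd Q+\lim_n\norm{u_{g_n}}_2^2=L(Q).
\]
Thus $g$ is a minimizer. If $h$ is another, we may adjust $K$ and $c$ so that
$h\in\cG(K,c)$ too. Lemma~\ref{lem:parallel} gives $\norm{u_g-u_h}_2=0$, and
Lemma~\ref{lem:pointwise} for constant sequences then gives $h\ge g$ and
$g\ge h$.

Since $g\ge c$, the function $g^{1/s}=g^{-r}$ is bounded. For $\abs{\tau}<c/2$
we have $g+\tau\in\cG$ and $(g+\tau)^{-r}\le2^rg^{-r}$, which is integrable by
\eqref{eq:bounds}. We may therefore differentiate $L(g+\tau,Q)$ under the
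integral sign at its minimum $\tau=0$. This gives $1-\int g^{-r}\dd\lambda=0$.

Finally, suppose that $Q(H)=1$ for a hyperplane $H$ and that $L(g,Q)<\infty$.
Replacing $g$ by $g+\operatorname{dist}(\cdot,H)\in\cG$ preserves the first
term of \eqref{eq:L} and strictly decreases the second, so $g$ is not a
minimizer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
By (F3), take $X_n\sim Q_n$ and $X\sim Q$ with $X_n\to X$ almost surely.
Fatou's lemma gives $m(Q)\le\liminf_nm(Q_n)$.

In view of \eqref{eq:test}, either side of \eqref{eq:equiv} implies
$\limsup_nL(Q_n)<\infty$, which we assume from now on. After finitely many $n$
are discarded, Theorem~\ref{thm:exist} and Lemma~\ref{lem:bounds} show that
$Q_n\in\cQ_1$, and that $g_n:=g(\cdot|Q_n)$ and $g:=g(\cdot|Q)$ exist and lie
in one class $\cG(K,c)$. For $k\ge c$ write $h_n:=g_n^{[k]}$.

\medskip\noindent
\textbf{Step 1: the forward implication in \eqref{eq:equiv}, and (v).}
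Suppose $m(Q_n)\to m(Q)$. Fatou's lemma for
$\norm{X_n}+\norm{X}-\norm{X_n-X}\ge0$ gives $w_n\le\E\norm{X_n-X}\to0$. The
integrals of a $k$-Lipschitz function under $Q_n$ and $Q$ differ by at most
$kw_n$. With $\eta:=C/k+kw_n$, Lemma~\ref{lem:lip} therefore yields
\[
L(Q)\le L(h_n,Q)\le L(Q_n)+\eta,\qquad
L(Q_n)\le L(g^{[k]},Q_n)\le L(Q)+\eta .
\]
Hence $\abs{L(Q_n)-L(Q)}\le\eta$ and $L(h_n,Q)\le L(Q)+2\eta$. By
Lemmas~\ref{lem:lip} and~\ref{lem:parallel},
\begin{equation}\label{eq:L2}
\norm{u_{g_n}-u_g}_2\le\norm{u_{g_n}-u_{h_n}}_2+\norm{u_{h_n}-u_g}_2
\le\sqrt{\eta}+\sqrt{2\eta}.
\end{equation}
For large $n$ we may take $k=w_n^{-1/2}$, so that $\eta=(C+1)w_n^{1/2}$; if
$w_n=0$, let $k\to\infty$ instead. Thus $L(Q_n)\to L(Q)$ and $u_{g_n}\to u_g$
in $L_2$. Part (v) follows as well: the map $u\mapsto(\sqrt p\,u)^{r/p}$ takes
$u_{g_n},u_g$ to $f_n^{1/2},f^{1/2}$, and it is Lipschitz on
$[0,p^{-1/2}c^{-p/2}]$.

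\medskip\noindent
\textbf{Step 2: the reverse implication.}
Suppose $L(Q_n)\to L(Q)$, and fix $k\ge c$. The function
$\varphi_n(x):=h_n(x)-c\norm{x}$ is $2k$-Lipschitz and satisfies
$0\le\varphi_n(x)\le K+k\norm{x}$. By dominated convergence,
\[
\E\varphi_n(X)-\E\varphi_n(X_n)\le
\E\min\{2k\norm{X-X_n},\,K+k\norm{X}\}=:\delta_n\to0 .
\]
Using this and Lemma~\ref{lem:lip}, we find
\begin{align*}
L(Q)-c\,m(Q)&\le\E\varphi_n(X)+\norm{u_{h_n}}_2^2\\
&\le\E\varphi_n(X_n)+\norm{u_{g_n}}_2^2+\delta_n+C/k\\
&\le L(Q_n)-c\,m(Q_n)+\delta_n+C/k .
\end{align*}
Letting $n\to\infty$ and then $k\to\infty$ gives $\limsup_nm(Q_n)\le m(Q)$.
This proves \eqref{eq:equiv}.

\medskip\noindent
\textbf{Step 3: (i), (ii) and (iii).}
Part (i) follows from \eqref{eq:L2} and Lemma~\ref{lem:pointwise}, applied
along arbitrary subsequences; $f$ is continuous off $\partial\{f>0\}$ by (F1).
In particular $f_n\to f$ almost everywhere, by (F2). By \eqref{eq:bounds},
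\[
(1+\norm{x})^\kappa\abs{f_n(x)-f(x)}\le c^{-r}(1+\norm{x})^{\kappa-r}.
\]
For $\kappa<r-d$ the right side is integrable, and dominated convergence gives
(ii). For $\kappa<r$ it vanishes at infinity, so it suffices to prove (iii) for
compact $S$ and $\kappa=0$. If this failed, then along a subsequence there
would be $x_n\to x$ in $S$ with $\abs{f_n(x_n)-f(x_n)}$ bounded away from zero.
But both terms tend to $f(x)$, by (i) and the continuity of $f$ at $x$.

\medskip\noindent
\textbf{Step 4: (iv).}
This is the usual argument with difference quotients. By (iii), for large $n$
the function $g_n$ is finite on a neighborhood of $T$, where
$\nabla_\xi f_n=-rg_n^{-r-1}\nabla_\xi g_n$. Suppose that, along a subsequence,
$x_n\to x$ in $T$ and $\xi_n\to\xi$ in the unit sphere. For small $t>0$,
convexity gives
\[
\frac{g_n(x_n)-g_n(x_n-t\xi_n)}{t}\le\nabla_{\xi_n}g_n(x_n)\le
\frac{g_n(x_n+t\xi_n)-g_n(x_n)}{t}.
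\]
By (i), the outer terms converge to the corresponding quotients of $g$ at $x$
in the direction $\xi$. Since $g=f^s$ is differentiable at $x$, both quotients
tend to $\nabla_\xi g(x)$ as $t\searrow0$. Hence
$\nabla_{\xi_n}f_n(x_n)\to\nabla_\xi f(x)$. The same argument with $g$ in place
of $g_n$ gives $\nabla_{\xi_n}f(x_n)\to\nabla_\xi f(x)$. As $T$ and the unit
sphere are compact, (iv) follows.
\end{proof}

\subsection{Proofs for Section \ref{sec:lemmas}}

\begin{proof}[Proof of Lemma~\ref{lem:bounds}]
The support of $Q$ contains affinely independent points $x_0,\dots,x_d$. Let
$B$ be a closed ball in the interior of their convex hull, and place the origin
at its center. Barycentric coordinates depend continuously on the vertices, so
there are open sets $U_i\ni x_i$ such that every simplex with one vertex in
each $U_i$ contains $B$. By (F3) and the hypothesis, there are $\delta,M>0$
such that $\min_iQ_n(U_i)>\delta$ and $L(g_n,Q_n)<M$ for large $n$. Fix such an
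$n$ and write $g=g_n$. Each $U_i$ contains a point at which $g\le K:=M/\delta$.
By convexity, $g\le K$ on $B$.

Let $D_x$ be the convex hull of $B$ and a point $x$. It contains $B$, and also a
cone of height $\norm{x}$ over a central section of $B$. Hence
$\lambda(D_x)\ge v(1+\norm{x})$ with $v=v(d,\rho)>0$. For $0<t\le1$, each point
of $(1-t)x+tD_x$ has the form $(1-\theta)x+\theta z$ with $z\in B$ and
$0\le\theta\le t$. So $g\le g(x)+tK$ on this set, and
\[
pM\ge\int g^{-p}\dd\lambda\ge v\,t^d(1+\norm{x})\,\big(g(x)+tK\big)^{-p}.
\]
It follows that
\[
g(x)\ge a(1+\norm{x})^{1/p},\qquad a:=\big(v/(pM)\big)^{1/p}t^{d/p}-tK .
\]
Since $d/p<1$, we can fix $t$ so small that $a>0$. Put $R:=(2K/a)^p$. For
$\norm{x}\ge R$, convexity on the segment from $0$ to $x$ gives
\[
2K\le g(Rx/\norm{x})\le K+R\,g(x)/\norm{x},
\]
that is, $g(x)\ge K\norm{x}/R$. As $g\ge a$ everywhere, \eqref{eq:bounds} holds
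with $c:=\min(a,K)/(1+R)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:parallel}]
The domain of $(g+h)/2$ is convex and has $Q$-measure one. It thus lies in no
hyperplane and has an interior point, so $(g+h)/2\in\cG$. Almost everywhere
$g,h>0$, and there $(g+h)/2\ge\sqrt{gh}$, which means
$u_{(g+h)/2}^2\le u_gu_h$. Therefore
\[
2L(Q)\le\int(g+h)\dd Q+2\int u_gu_h\dd\lambda
=L(g,Q)+L(h,Q)-\norm{u_g-u_h}_2^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lip}]
Write $h=g^{[k]}$. It is convex, as a partial infimum of a jointly convex
function, and $k$-Lipschitz, as an infimum of non-negative $k$-Lipschitz
functions. The triangle inequality and $k\ge c$ give
$c(1+\norm{x})\le h(x)\le g(x)$. Thus $h\in\cG(K,c)$ and $u_h\ge u_g\ge0$,
whence $(u_h-u_g)^2\le u_h^2-u_g^2$. This is the first inequality.

For $t>0$ the set $\{g<t\}$ is convex and contained in $[-t/c,t/c]^d$, and
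\[
\{h<t\}\subset\{g<t\}+[-t/k,t/k]^d .
\]
Add this small cube one coordinate segment at a time. All intermediate sets are
convex and lie in a cube of side $4t/c$. Each of the $d$ additions lengthens
every non-empty chord in its direction by $2t/k$. By Fubini's theorem,
\[
\lambda\{h<t\}-\lambda\{g<t\}\le d\,(2t/k)\,(4t/c)^{d-1}.
\]
Both sets are empty for $t\le c$. Since
$\norm{u_g}_2^2=\int_0^\infty\lambda\{g<t\}\,t^{-p-1}\dd t$, and likewise for
$h$, we obtain
\[
\norm{u_h}_2^2-\norm{u_g}_2^2\le
\frac{2d\,(4/c)^{d-1}}{k}\int_c^\infty t^{d-p-1}\dd t .
\]
The last integral is finite because $p>d$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pointwise}]
Write $u_n=u_{g_n}$ and $u=u_g$. Let $t>0$ and $\norm{y-z}\le\rho t$. Then
$y/(1+t)$ is the convex combination of $z$ and $(y-z)/t\in B$ with weights
$1/(1+t)$ and $t/(1+t)$. Hence
\[
g_n\big(y/(1+t)\big)\le g_n(z)+tK\le(1+tK/c)\,g_n(z).
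\]
Let $V$ be uniformly distributed on $B$, and put $\gamma_t:=(1+tK/c)^{p/2}$.
Apply the inequality first with $y=(1+t)x_n$, $z=y+tV$, and then with $z=x_n$,
$y=z+tV$. Raising to the power $-p/2$ and averaging gives
\[
\gamma_t^{-1}\,\E\,u_n\big((1+t)x_n+tV\big)\le u_n(x_n)\le
\gamma_t\,\E\,u_n\Big(\frac{x_n+tV}{1+t}\Big).
\]
For fixed $t$, each expectation is an average of $u_n$ over a ball with fixed
radius and convergent center. The indicators of these balls converge in $L_2$,
and so does $u_n$. Therefore
\[
\gamma_t^{-1}\,\E\,u\big((1+t)x+tV\big)\le\liminf_nu_n(x_n)\le
\limsup_nu_n(x_n)\le\gamma_t\,\E\,u\Big(\frac{x+tV}{1+t}\Big).
\]
As $t\searrow0$, both balls shrink to $x$ and $\gamma_t\to1$. Since $u$ is
upper semicontinuous, we get $\limsup_nu_n(x_n)\le u(x)$. If $u$ is continuous
at $x$, we also get $\liminf_nu_n(x_n)\ge u(x)$. These are the two assertions,
expressed in terms of $u$.
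\end{proof}

\section{Appendix}\label{sec:appendix}

\subsection{Standard facts from convex analysis and weak convergence}

Beyond elementary convexity and integration theory, only the following facts
have been used.
\begin{enumerate}
\item[(F1)] A convex function $g:\R^d\to[0,\infty]$ is continuous, with finite
one-sided directional derivatives, on the interior of its domain. Its lower
semicontinuous hull, the largest lower semicontinuous minorant, is convex and
equals $g$ off the boundary of the domain
\citep[Theorems 7.4, 10.1 and 23.4]{Rock}.
\item[(F2)] The boundary of a convex subset of $\R^d$ is Lebesgue null
\citep{Lang}.
\item[(F3)] If $Q_n\to Q$ weakly on $\R^d$, then $\liminf_nQ_n(U)\ge Q(U)$ for
every open $U$, and on some probability space there are $X_n\sim Q_n$ and
$X\sim Q$ with $X_n\to X$ almost surely
\citep[Theorems 11.1.1 and 11.7.2]{Dudley}.
\end{enumerate}

\end{document}
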